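\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sB}{\mathsf B}
\newcommand{\he}{\hat e}
\newcommand{\hw}{\hat w}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\title{Exact denominators of Macdonald polynomials}
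\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In \cite{C1} Cherednik obtained the nonsymmetric Macdonald polynomials $e_b$
of an arbitrary root system by applying chains of intertwining operators
to~$1$. Every operator in a chain divides by a binomial in $q,t$, so his Main
Theorem supplies a common denominator for the coefficients of $e_b$. He left
aside the question of the least one. We answer it, for all weights, in types
$A,B,C,F,G$. In types $D,E$ we answer it up to an explicit factor that does not
depend on the weight.

For $GL_n$ the smaller denominators given by hook products are due to Knop
\cite{Kn} and Sahi \cite{S}. The combinatorial formulas of \cite{HHL} and
\cite{RY} display the denominators of \cite{Kn,S} and of \cite{C1}
respectively. Feigin, Jimbo, Miwa and Mukhin noticed that in a fixed number of
variables the hook products overestimate the poles, and they proved regularity
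for admissible partitions \cite{F1,F2}. Kasatani extended this to nonsymmetric
polynomials \cite{Ka1} and studied the Koornwinder case \cite{Ka2}. A sufficient
condition for regularity for any root system is in \cite{C2}. The recent paper
of Carr\'e, Goncalves and Luque \cite{CGL} takes up the problem of computing the
denominators and proves the absence of certain poles for staircases. We know of
no earlier formula for the order of the pole of a general $e_b$, even for $GL_n$.

The answer is expressed through the principal value $e_b(t^{-\rho})$, which is
an explicit product. Let $\delta(b)$ be the order of its pole along a given
irreducible factor of Cherednik's denominator. The weights fall into finite
classes; within a class the eigenvalues collide along this factor. In types
$A,B,C,F,G$, with independent parameters $t$ as in \cite{C1}, we prove that
\[
 \text{order of the pole of } e_b\ =\ \delta(b)-\min\{\delta(c):\ c
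 \text{ in the class of } b\}.
\]
We also compute the minimum. For $GL_n$, at a primitive factor of
$1-q^\kappa t^m$, the order is
\[
 \delta(b)+\lfloor n/m\rfloor-(\text{maximal number of disjoint wheels in } b).
\]
The wheels are those of \cite{F2,Ka1}, and the case without wheels is
Kasatani's. The same formula holds for the symmetric polynomials.

The upper bound comes from a variant of the non-semisimple polynomials of
\cite{C2}; compare the modified intertwiners of \cite{Ka2}. For the lower bound
we attach to $b$ a subspace of a graded Lie algebra. These subspaces define the
Hessenberg varieties of \cite{GKM}, used for double affine Hecke algebras in
\cite{VV,OY}. We follow classes with prescribed support along the chain of
intertwiners, using the $K$-theoretic meaning of the Demazure--Lusztig operators
\cite{CG}, and then restrict them to Kostant's slice. Ideals of such classes are
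familiar from the theory of Thom polynomials \cite{FR}.

In types $D,E$ the first formula holds when $m$ divides at most one degree of
the Weyl group. It is false in general, already for $D_4$. For the remaining $m$
we prove two-sided bounds, but we do not determine the exact order.

\section{Affine Weyl groups and intertwiners}

Let $R$ be a reduced irreducible root system with $(a,a)=2$ for short roots (it
is the system $R^\vee$ of \cite{C1}). We write $\nu_a=(a,a)/2$, $a_i$ $(i>0)$
for the simple roots, $W$ for the Weyl group and $B$ for the weight lattice. The
affine roots $[a,j]$, $j\in\nu_a\Z$, are the functions $y\mapsto(a,y)+j$. Let
$a_0=[-\theta,1]$ for the maximal short root $\theta$, let $s_j$ $(j\ge0)$ be
the simple reflections, and let $C$ be the fundamental alcove. The group
$W^b=W\ltimes B$ consists of the products $\pi s_{j_l}\cdots s_{j_1}$, where
$\pi$ preserves $C$. Its affine action is written $\hw\langle y\rangle$.

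Let $\pi_b$ be the shortest element of the coset $bW$, $b\in B$. An element
$\hw$ has this form if and only if $\hw^{-1}\langle C\rangle$ lies in the
dominant chamber. Put $C_b=\pi_b^{-1}\langle C\rangle$ and pick $y_b\in C_b$. We
write $c\le b$ if $\pi_c\le\pi_b$ in the Bruhat order.

A \emph{wall} is a pair $(a,j)$ with $a>0$ and $0<j\in\nu_a\Z$, or the
corresponding hyperplane $(a,y)=j$. We say that $b$ has \emph{passed} it if
$(a,y_b)>j$, that is, if it separates $C$ from $C_b$.

The parameters are $q$ and one independent $t_a$ for each root length; we put
$t_j=t_{a_j}$. For $a=\sum n_ia_i$ let $t^a=\prod t_i^{n_i}$. Let
$\cA=\Q[q^{\pm1},t_a^{\pm1}]$, and let $\cA'$ be obtained by adjoining roots of
$q,t_a$ of a sufficiently divisible order. By $\cA'[x]$ we mean the span of the
monomials $x_b$, $b\in B$, and we set $x_{[b,j]}=q^jx_b$. The group $W^b$ acts
on polynomials and on points, with
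$x_{\tilde a}(\hw\xi)=x_{\hw^{-1}(\tilde a)}(\xi)$. From now on $\xi=t^{-\rho}$,
so that $x_a(\xi)=t^{-a}$. Define
\begin{equation}\label{Delta}
 \Delta_b=\prod_{(a,j)\text{ passed by }b}\frac{1-q^jt_at^a}{1-q^jt^a},
 \qquad \he_b=q^{-(b,b)/2}\Delta_b^{-1}e_b .
\end{equation}
We need the following results from \cite{C1} (Propositions 1.2 and 4.1, Main
Theorem 5.1 with the renormalization after it, and Corollaries 5.3 and 5.4).

\begin{theorem}\label{known}
a) There is a partial order $\succ$ on $B$ such that $e_b-x_b$ is a combination
of the finitely many $x_c$ with $c\succ b$. If $c<b$, then $c\succ b$.

b) For $f\in\cA'[x]$ the operator $L_f:e_b\mapsto f(\pi_b\xi)e_b$ preserves
$\cA'[x]$.

c) There are operators $\pi$ and $T_j$ $(j\ge0)$ preserving $\cA'[x]$ such that
$\pi\he_c=\he_{\pi\langle c\rangle}$ and
\begin{equation}\label{T}
 t_j^{1/2}T_j\he_c=\frac{t_jX-1}{X-1}\,\he_{s_j\langle c\rangle}
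 -\frac{t_j-1}{X-1}\,\he_c,\qquad X=x_{a_j}(\pi_c\xi).
\end{equation}
If $s_j\langle c\rangle=c$, then $t_jX=1$; otherwise
$\pi_{s_j\langle c\rangle}=s_j\pi_c$.

d) The product of the denominators in \eqref{Delta} is a common denominator for
$e_b$, and $e_b(\xi)$ equals $\Delta_b$ up to a monomial.
\end{theorem}

\section{Singular walls}

Fix an irreducible $p\in\cA$ dividing $1-q^jt^a$ for some wall. We call such $p$
\emph{critical}; no other poles can occur. Let $\cO$ be the localization of
$\cA'$ at a prime over $p$. It is a discrete valuation ring with uniformizer
$p$, since $\cA'$ is unramified over $\cA$. Congruences are modulo $p$. Put
$M=\cO[x]$, and let $\ord f$ be the least integer $N$ such that $p^Nf\in M$. The
least common denominator of $e_b$ is the product of the powers $p^{\ord e_b}$
over all critical $p$. Set
\[
 \delta(b)=\ord\Delta_b,\qquad N(b)=\ord\he_b,\qquad
 \text{so that}\quad \ord e_b=\delta(b)+N(b).
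\]

The monomials of $\cA$ congruent to $1$ form an infinite cyclic group. Its
generator involves both $q$ and some $t_a$, with exponents of the same sign. If
$z\ne1$ is such a monomial, then $1-z$ is divisible by $p$ exactly once. Call a
wall $(a,j)$ \emph{polar} if $q^jt^a\equiv1$, and a \emph{zero wall} if
$q^jt_at^a\equiv1$. No wall is of both kinds. Then $\delta(b)$ is the number of
polar walls passed by $b$ minus the number of zero walls passed by $b$.

Let $W_p\subset W^b$ be generated by the reflections $s_\gamma$ in the polar
walls $\gamma$. It fixes $\xi$ modulo $p$. Hence it contains no nontrivial
translations and is finite. We write $c\sim b$ if $\pi_c\in\pi_bW_p$, and call
the equivalence classes simply \emph{classes}.

Let $\cR$ be the localization of $\cO[x]$ at the maximal ideal
$\fm=\{h:h(\xi)\equiv0\}$. The group $W_p$ acts on it. For a wall $\gamma=(a,j)$
put $X_\gamma=q^jx_{-a}$, so that $X_\gamma(\xi)=q^jt^a$. Define operators on
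$\cR$ by
\[
\begin{aligned}
 \Theta_\gamma h&=\frac{t_aX_\gamma-1}{X_\gamma-1}\,h
   &&\text{if $\gamma$ is not polar},\\
 \Theta_\gamma h&=t_ah+(t_a-1)\partial_\gamma h,\quad
   \partial_\gamma h=\frac{h-s_\gamma h}{X_\gamma-1}
   &&\text{if $\gamma$ is polar}.
\end{aligned}
\]
Finally, let $\vep$ be the linear functional with $\vep(\he_b)=1$ for all $b$.

\begin{proposition}\label{basis}
For every $b$ choose a minimal gallery from $C$ to $C_b$, and let
$\gamma^1,\dots,\gamma^l$ be the walls it crosses, in this order. There is an
$\cO$-basis $\{F_b\}$ of $M$ such that
\begin{gather}
 F_b=\Delta_b\he_b+\sum_{c<b,\ c\sim b}f_{bc}\he_c,\qquad
 \ord f_{bc}\le\delta(b),\label{F}\\
 \vep(F_b)=(\Theta_{\gamma^1}\cdots\Theta_{\gamma^l}1)(\xi).\label{epsF}
\end{gather}
In particular $\vep(M)\subset\cO$.
\end{proposition}

\begin{proof}
The gallery gives a reduced decomposition $\pi_b=\pi s_{j_l}\cdots s_{j_1}$. Put
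$w_i=s_{j_i}\cdots s_{j_1}$. If $\gamma^i=(a,j)$, then
$w_{i-1}^{-1}(a_{j_i})=[-a,j]$ and $w_{i-1}=w_is_{\gamma^i}$. Write $\he[\pi_c]$
for $\he_c$. Starting with $F^0=1$, we construct elements
\[
 F^i=\sum_{\sigma\in W_p}f^i(\sigma)\,\he[w_i\sigma]\ \in M,
\]
where only those $\sigma$ occur for which $w_i\sigma$ is some $\pi_c$.

Abbreviate $\gamma=\gamma^i$, $t=t_{j_i}$, $T=T_{j_i}$. Formula \eqref{T} reads
\begin{equation}\label{step}
 t^{1/2}T\,\he[w_{i-1}\sigma]=\frac{tX-1}{X-1}\,\he[w_i\sigma]
 -\frac{t-1}{X-1}\,\he[w_is_\gamma\sigma],\qquad X=X_\gamma(\sigma\xi).
\end{equation}
The first coefficient vanishes whenever $\he[w_i\sigma]$ is undefined. Note that
$X\equiv X_\gamma(\xi)$ for all $\sigma\in W_p$, and that $X$ is a monomial
different from $1$.

If $\gamma$ is polar, put $F^i=t^{1/2}TF^{i-1}$. Otherwise let $F^i$ be the part
of $t^{1/2}TF^{i-1}$ made of the first terms in \eqref{step}. This part lies in
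$M$, for the following reason. The spectral points of the first terms are
congruent to $w_i\xi$, and those of the second terms to $w_{i-1}\xi$. These two
points are not congruent: if $(b',a_{j_i}^\vee)=1$, then the values of $x_{b'}$
at them differ by the factor $X_\gamma(\xi)\not\equiv1$. By the Chinese
remainder theorem, some $g\in\cO[x]$ equals $1$ at the spectral points of the
first kind and $0$ at those of the second kind. Then
$F^i=L_g\,t^{1/2}TF^{i-1}\in M$.

Put $F_b=\pi F^l$. Consider the maximal order of the poles of the coefficients
$f^i(\sigma)$. A polar wall raises it by at most one, a zero wall lowers it by
at least one, and the other walls do not raise it. All the elements $w_l\sigma$
that occur are subwords of $w_l$, and only the full word contributes to $\he_b$.
This proves \eqref{F}. By Theorem~\ref{known}a), $F_b-q^{-(b,b)/2}x_b$ is an
$\cO$-combination of the $x_c$ with $c\succ b$. So the $F_b$ form a basis of $M$.

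For $h\in\cR$ put $\{h,F^i\}=\sum_\sigma f^i(\sigma)h(\sigma\xi)$. In both cases
\eqref{step} gives $\{h,F^i\}=\{\Theta_{\gamma^i}h,F^{i-1}\}$. Since
$\vep(F_b)=\{1,F^l\}$ and $\{h,F^0\}=h(\xi)$, we obtain \eqref{epsF}.
\end{proof}

For a class $\cK$ let $M_\cK$ be the $\cO$-span of the $F_c$, $c\in\cK$. By
\eqref{F} it is the intersection of $M$ with the linear span of the $\he_c$,
$c\in\cK$, and $M=\bigoplus M_\cK$.

\begin{corollary}\label{bounds}
We have
\[
 \max(0,-\delta(b))\ \le\ N(b)\ \le\ \max\{-\delta(c):\ c\sim b,\ c\le b\}.
\]
If $b\in\cK$ and $\vep(M_\cK)\subset p^s\cO$, then $N(b)\ge s$.
\end{corollary}

\begin{proof}
The matrix expressing the $p^{\delta(c)}F_c$ through the $\he_c$ has entries in
$\cO$ and units on the diagonal. It is triangular for the relation
``$c\le b$, $c\sim b$''. Its inverse has the same properties, which gives the
upper bound. Applying $\vep$ to $p^{N(b)}\he_b\in M_\cK$, we get $N(b)\ge s$,
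and in particular $N(b)\ge0$. Finally $\ord e_b\ge0$, since $e_b$ is monic.
\end{proof}

Put $N_\cK=\max_{c\in\cK}(-\delta(c))$, and call $\cK$ \emph{flat} if
$\vep(M_\cK)\subset p^{N_\cK}\cO$. By the corollary,
\begin{equation}\label{flat}
 N(b)=N_\cK\quad\text{for every $b$ in a flat class $\cK$}.
\end{equation}
A class is flat if it has one element, or if $\delta\ge0$ on it. The next three
sections prove flatness in the cases we need.

\section{Graded Lie algebras}

Call $p$ \emph{pure} if the monomials congruent to $1$ involve only one of the
parameters $t_a$, say $t$. Otherwise call it \emph{mixed}. In this section $p$
is pure. Let $R_p\subset R$ be the subsystem spanned by the simple roots with
parameter $t$. All its roots have the same $\nu_a=\nu$. It equals $R$ in the
simply-laced case, and it is of type $A$ unless $R$ is of type $D$ or $E$. Let
$q^\kappa t^m$ $(\kappa,m>0)$ generate the group of monomials $q^jt^h\equiv1$
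with $j\in\nu\Z$, and put $\eta=\kappa/m$. For positive $a\in R_p$ the relevant
walls are
\[
\begin{aligned}
 &\text{polar:}&&(a,\ \eta\hgt a), &&m\mid\hgt a;\\
 &\text{zero:}&&(a,\ \eta(\hgt a+1)), &&m\mid\hgt a+1,
\end{aligned}
\]
and there are no others. If $m=1$, a weight that has passed the zero wall of $a$
has passed the polar wall of $a$. Then $\delta\ge0$, all classes are flat, and
$N=0$. Assume from now on that $m\ge2$.

Let $\fg$ be the complex simple Lie algebra with root system $R_p$. Let $G$ be
its adjoint group, $H$ the maximal torus, $\fh$ its Lie algebra, and
$\chi:\fg\to\fg/\!/G$ the quotient map. Put
\[
 \fl=\fh\oplus\bigoplus_{m\mid\hgt a}\fg_a,\qquad
 \fv=\bigoplus_{m\mid\hgt a-1}\fg_a .
\]
The connected subgroup $L$ with Lie algebra $\fl$ acts on $\fv$. Let $E\in\fv$
be the sum of the simple root vectors. Superscripts such as $\fv^{<0}$ refer to
the grading by height.

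We use Kostant's theorem \cite{Ko}. The map $\operatorname{ad}E$ is injective on
$\fg^{<0}$. A graded complement $\fs'$ to $[E,\fg^{<0}]$ in $\fg^{\le0}$ has a
basis of heights $1-d_i$, where the $d_i$ are the degrees of the basic
invariants. The map $\chi$ is an isomorphism on $E+\fs'$. Put
$S=E+(\fs'\cap\fv)$. Its dimension is
\[
 r=\#\{i:\ m\mid d_i\}=\dim\fv^{<0}-\dim\fl^{<0}.
\]

For a point $y$ inside an alcove, consider the linear function
$\phi_y(a)=(a,y)-\eta\hgt a$ on the root lattice of $R_p$. Define
\[
 \fb_y=\fh\oplus\bigoplus_{\fg_a\subset\fl,\ \phi_y(a)>0}\fg_a,\qquad
 V_y=\bigoplus_{\fg_a\subset\fv,\ \phi_y(a)>-\eta}\fg_a .
\]
These depend only on the alcove. The first is the Lie algebra of a Borel
subgroup $\sB_y\subset L$, and $V_y$ is $\sB_y$-stable. If $y$ is dominant, then
$E\in V_y$. If $y\in C$, then $V_y\supset E+\fv^{<0}\supset S$. Set
\[
 \varrho(b)=\dim\overline{\chi(V_{y_b})}.
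\]

\begin{lemma}\label{count}
The function $\varrho$ is constant on classes. For $y=y_b$ we have
\begin{equation}\label{D}
 \delta(b)+r=\dim V_y^{<0}-\dim\fb_y^{<0}\ \ge\ 0,
\end{equation}
and if this number is zero, then $\varrho(b)=0$.
\end{lemma}

\begin{proof}
The reflection in the polar wall of $a$ replaces $\phi_y$ by $\phi_y\circ s_a$,
and hence $V_y$ by the conjugate space $s_aV_y$. This proves the first claim.

The polar wall of $a$ is passed if and only if $\fg_{-a}\not\subset\fb_y$. The
zero wall of $a$ is passed if and only if $\fg_{-a}\not\subset V_y$. This gives
the equality in \eqref{D}. The inequality holds because $\operatorname{ad}E$
embeds $\fb_y^{<0}$ into $V_y^{<0}$. If this embedding is onto, then
$[\fb_y,E]+V_y^{>0}=V_y$, so $\sB_y\cdot V_y^{>0}$ is dense in $V_y$. As
$V_y^{>0}$ consists of nilpotent elements, $\varrho(b)=0$.
\end{proof}

\begin{theorem}\label{support}
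For every $b$ we have $\vep(F_b)\in p^{\,r-\varrho(b)}\cO$.
\end{theorem}

\begin{proof}
Let $Y=\fv\cap\chi^{-1}\bigl(\overline{\chi(V_{y_b})}\bigr)$. This closed set is
stable under $L$ and under the dilation group $\Gm$. Let $K$ be the character
ring of $H\times\Gm$. It is generated by the $u^a$ for roots $a$ and by
$\tau^{\pm1}$, where $\tau u^a$ is the character of $\fg_a\subset\fv$.

Let $\sB\supset H$ be a Borel subgroup of $L$, and let $V\subset\fv$ be
$\sB$-stable. Derived restriction to the origin identifies the Grothendieck
group of $\sB\times\Gm$-equivariant coherent sheaves on $V$ with $K$
\cite[Ch.~5]{CG}. The classes of the sheaves supported on $Y\cap V$ span an
ideal $I(\sB,V)\subset K$. These ideals have two properties.

(i) \emph{If $V'=V\oplus\fg_a$ is also $\sB$-stable, then
$I(\sB,V')\subset I(\sB,V)$ and $(1-\tau u^a)I(\sB,V)\subset I(\sB,V')$.}
Indeed, derived restriction to the hyperplane $V$ preserves the class of a
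sheaf. Direct image from $V$ multiplies the class by $1-(\tau u^a)^{-1}$. Both
operations preserve the condition on the support.

(ii) \emph{If $\pm a$ is a simple root of $\sB$ and $V$ is stable under $\sB$
and $s_a\sB s_a^{-1}$, then $I(\sB,V)$ is stable under $s_a$ and under
$(u^{-a}-1)^{-1}(1-s_a)$, and it equals $I(s_a\sB s_a^{-1},V)$.}
Indeed, the two Borel subgroups generate a minimal parabolic $\mathsf P$, which
preserves $V$ and $Y\cap V$. Derived induction from $\sB$ to $\mathsf P$ is the
direct image under the proper map $\mathsf P\times_\sB V\to V$, so it preserves
the condition on the support. On $K$ it is the Demazure operator
\[
 f\mapsto f+u^{a'}\,\frac{f-s_af}{1-u^{a'}},\qquad a'=\pm a .
\]
This gives both stability claims. The last claim follows, since conjugating
$\sB$ by $s_a$ replaces the ideal by its image under $s_a$.

Define a homomorphism $\iota:K\to\cR$ by
\[
 u^a\mapsto q^{-\eta\hgt a}x_a,\qquad \tau\mapsto q^\eta t .
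\]
For the polar wall $\gamma$ of $a$ we have $\iota(u^{-a})=X_\gamma$ and
$\iota s_a=s_\gamma\iota$. For the zero wall $\gamma$ of $a$ we have
$\iota(\tau u^{-a})=tX_\gamma$.

Pick points $y^0,\dots,y^l$ in the successive alcoves of the gallery from $C$ to
$C_b$. Let $I_i\subset\cR$ be the ideal generated by
$\iota I(\sB_{y^i},V_{y^i})$. Since $V_{y_b}\subset Y$, we have $I_l=\cR$. We
claim that
\begin{equation}\label{chain}
 \Theta_{\gamma^i}I_i\subset I_{i-1}.
\end{equation}
There are three cases.

If $\gamma^i$ is polar, then $V$ does not change, and $\sB$ is replaced by an
adjacent Borel subgroup. So \eqref{chain} follows from (ii) and the rule
$\partial(fg)=\partial(f)g+s(f)\partial(g)$.

If $\gamma^i$ is the zero wall of $a$, then $\sB$ does not change and
$V_{y^{i-1}}=V_{y^i}\oplus\fg_{-a}$. The operator $\Theta_{\gamma^i}$ is the
multiplication by $\iota(1-\tau u^{-a})$ times a unit, and (i) applies.

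For any other wall, $\sB$ does not change, and $V$ either stays the same or
gains one positive root space. Then $I_i\subset I_{i-1}$ by (i), and
$\Theta_{\gamma^i}$ is the multiplication by an element of $\cR$.

By \eqref{epsF} and \eqref{chain}, $\vep(F_b)$ is the value at $\xi$ of an
element of $I_0$. We have $\iota(u^a)(\xi)=(q^\eta t)^{-\hgt a}$. So evaluation
at $\xi$ amounts to restricting characters to the one-parameter subgroup that
acts on $\fg_a\subset\fv$ by $\tau^{1-\hgt a}$, and then putting $\tau=q^\eta t$.
This subgroup fixes $E$ and acts on the affine space $S\subset V_{y^0}$ with the
weights $d_i$ divisible by $m$.

Take the derived restriction to $S$ of an equivariant sheaf supported on
$Y\cap V_{y^0}$. Its class in $\Z[\tau^{\pm1}]$ is the restriction of the
original class. It is also an alternating sum of classes $f(\tau)$ of finitely
generated graded $\mathbb C[S]$-modules supported on $Y\cap S$. As $\chi$ is
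injective on $S$, these modules have dimension at most $\varrho(b)$. The Hilbert
series of such a module is
\[
 f(\tau)\Big/\prod_{m\mid d_i}(1-\tau^{-d_i}).
\]
By Noether normalization its poles at roots of unity have order at most
$\varrho(b)$. The denominator vanishes to order $r$ at every $m$-th root of
unity. Hence $f$ is divisible by $(1-\tau^m)^{r-\varrho(b)}$. It remains to note
that $(q^\eta t)^m=q^\kappa t^m\equiv1$.
\end{proof}

\begin{corollary}\label{pure}
We have $r-\varrho(b)\le N(b)\le r$. If $\delta(c)+r\ge\varrho(c)$ for all $c$
in a class, then this class is flat and $N=r-\varrho$ on it. If $r\le1$, then
all classes are flat.
\end{corollary}

\begin{proof}
The theorem and the lemma give $\vep(M_\cK)\subset p^{r-\varrho}\cO$ and
$N_\cK\le r$. Now the bounds follow from Corollary~\ref{bounds}. The hypothesis
of the second claim says that $N_\cK\le r-\varrho$, and the claim follows.
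Finally, let $r\le1$ and suppose that $\delta(c)<0$ for some $c\in\cK$. Then
$r=1$ and $\delta(c)+r=0$. So $\varrho=0$ on $\cK$ by the lemma, and the second
claim applies.
\end{proof}

\section{Wheels}

We keep these assumptions and let $R_p$ be of type $A_{n-1}$, with roots
$\epsilon_i-\epsilon_j$ of height $j-i$. Then $r=\lfloor n/m\rfloor$. Choose
$y_1>\dots>y_n$ with $y_i-y_j=(\epsilon_i-\epsilon_j,y_b)$, and put
$\phi_i=y_i+\eta i$. Draw an arrow
\[
 i\to j\quad\text{if}\quad m\mid j-i-1\quad\text{and}\quad\phi_j<\phi_i+\eta .
\]
Then $V_{y_b}$ is the space of matrices supported on the arrows. We always have
$i\to i+1$. The numbers $\phi_i$ with indices in the same residue class modulo
$m$ are distinct. A \emph{wheel} is an oriented cycle of length $m$; it has one
vertex in each residue class.

\begin{proposition}\label{wheels}
The number $\varrho(b)$ is the maximal number of pairwise disjoint wheels, and
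$\delta(b)+r\ge\varrho(b)$. Hence all classes are flat and
$N(b)=\lfloor n/m\rfloor-\varrho(b)$.
\end{proposition}

\begin{proof}
Let $w$ be the maximal number of disjoint wheels. The matrices supported on $w$
disjoint wheels have the characteristic polynomials
$z^{n-mw}\prod_{i\le w}(z^m-c_i)$ with arbitrary $c_i$. So $\varrho(b)\ge w$.

Conversely, the coefficient of $z^{n-d}$ in the characteristic polynomial is a
signed sum over the families of disjoint oriented cycles covering $d$ vertices.
Such a family has the same number $h$ of vertices in each residue class, and
$d=hm$. Its arrows map the vertices of one residue class bijectively to those of
the next. The bijection between these two sets that preserves the order of the
$\phi_i$ also consists of arrows. Indeed, if $i$ is the $k$-th lowest vertex of
the first set, then at least $k$ vertices of the second set lie below
$\phi_i+\eta$. These monotone bijections split the $d$ vertices into $h$ wheels,
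so $h\le w$. Thus at most $w$ non-leading coefficients are nonzero, and
$\varrho(b)=w$.

The two dimensions in \eqref{D} count the pairs $i<j$ such that, respectively,
\[
 m\mid j-i+1,\ \ \phi_j+\eta>\phi_i\qquad\text{and}\qquad
 m\mid j-i,\ \ \phi_j>\phi_i .
\]
Since $\phi_{j-1}+\eta>\phi_j$, the map $(i,j)\mapsto(i,j-1)$ embeds the second
set into the first. Putting $\phi_{n+1}=-\infty$, we find that $\delta(b)+r$ is
the number of pairs $i<j\le n$ with
\begin{equation}\label{cross}
 m\mid j-i+1,\qquad \phi_{j+1}<\phi_i<\phi_j+\eta .
\end{equation}

Consider a wheel, and let $v(j)$ be its vertex congruent to $j$ modulo $m$. Let
$j\le n$ be the largest index with $\phi_j\ge\phi_{v(j)}$. Every vertex of the
wheel satisfies this inequality, so it does not exceed $j$. Put $i=v(j+1)$. Then
$i<j$, because $m\ge2$. The arrow $v(j)\to i$ gives
$\phi_i<\phi_{v(j)}+\eta\le\phi_j+\eta$. The maximality of $j$ gives
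$\phi_{j+1}<\phi_i$. Thus every wheel contains the first index of a pair
\eqref{cross}. Disjoint wheels give different pairs, so $\delta(b)+r\ge w$. The
last claim follows from Corollary~\ref{pure}.
\end{proof}

\section{Two parameters}

Now let $p$ be mixed, so that $R$ is of type $B$, $C$, $F$ or $G$.

\begin{lemma}\label{single}
If $b$ has passed all zero walls, then its class is $\{b\}$.
\end{lemma}

\begin{proof}
Let $\pi_c=\pi_b\sigma$ with $\sigma\in W_p$. For $i>0$ the affine root
$\tilde a=\sigma(a_i)$ is positive on $C_b$, since $C_c$ is dominant. Also
$t_ix_{\tilde a}(\xi)\equiv1$. If $\tilde a=[-a,j]$ with $a>0$, then $(a,j)$ is
a zero wall that $b$ has not passed, which is excluded. So the linear part of
$\sigma$ preserves the positive roots. Hence $\sigma$ is a translation, and
$\sigma=1$.
\end{proof}

Write $(a,j)\to(a',j')$ if $a'/j'-a/j$ is a nonnegative combination of simple
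roots. A weight that has passed the first wall has then passed the second.
Consider the following condition.

\smallskip
(M) \emph{Every proper subset of the set of zero walls can be mapped injectively
to the polar walls along such arrows.}
\smallskip

Under (M), the lemma shows that every class either has one element or has
$\delta\ge0$. So all classes are flat, and $\ord e_b=\max(\delta(b),0)$.
Condition (M) is automatic if there is at most one zero wall.

\begin{proposition}\label{mixed}
For mixed $p$ all classes are flat. Condition (M) holds except for two families
of primes in type $F_4$.
\end{proposition}

\begin{proof}
\textbf{Types $B_n$ and $C_n$.} Let $f_0,\dots,f_{n-1}$ be the standard
orthogonal basis, and put $f_{-1}=0$. The simple roots are $f_i-f_{i-1}$
$(i\ge1)$, with parameter $t$, and $f_0$ or $2f_0$, with parameter $t'$.

In type $B_n$ we have $t^{f_l}=t^lt'$ and $t^{f_i+f_l}=t^{i+l}t'^2$. A mixed
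critical prime satisfies $q^\kappa t^ht'^2\equiv1$ for unique $\kappa,h$, and
$\kappa$ is even. In type $C_n$ we have $t^{f_i+f_l}=t^{i+l}t'$ for
$0\le i\le l$, and $q^\kappa t^ht'\equiv1$ for unique $\kappa,h$. In both cases
the zero walls are the hyperplanes
\[
 \gamma_i:\ (f_i+f_{h-1-i},y)=\kappa,\qquad -1\le i<h-1-i\le n-1 .
\]
Here $\gamma_{-1}$ comes from the root $f_h$ or $2f_h$. The index $i$ runs over
an interval. If $\gamma_{i-1}$ and $\gamma_i$ both exist, then the hyperplane
$\beta_i:(f_i+f_{h-i},y)=\kappa$ is a polar wall, and
$\gamma_{i-1}\to\beta_i$, $\gamma_i\to\beta_i$. For a subset that omits
$\gamma_k$, send $\gamma_i$ to $\beta_{i+1}$ if $i<k$ and to $\beta_i$ if $i>k$.
This proves (M).

\smallskip
\textbf{Type $G_2$.} For the four nonsimple positive roots, the exponents of the
short and long parameters in $t_at^a$ are $(2,1),(3,1),(3,2),(3,3)$. No two are
proportional, so there is at most one zero wall.

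\smallskip
\textbf{Type $F_4$.} We write roots as $n_1n_2n_3n_4$, as in \cite{B}. A root is
long exactly when $n_3,n_4$ are even, and $t^a=t^{n_1+n_2}t'^{\,n_3+n_4}$. Group
the eighteen positive roots that involve both parameters according to the
primitive monomial $\mu$ of which $t_at^a$ is a power. Only four $\mu$ occur
more than once.

For $\mu=t^3t'^4$ the roots are $1122$ and $1221$. For $\mu=t^2t'^3$ they are
$1242$ and $1111$. Their zero walls have arrows to the polar walls, with the
same $j$, of $1222,1231$ and $1342,1121$ respectively. So (M) holds. The other
two $\mu$ are shown below. The entry $a\,(h)$ means that $t_at^a=\mu^h$ in a
$\gamma$-row and $t^a=\mu^h$ in a $\beta$-row; the rows list all such roots.
\[
\begin{array}{cc|cccc}
 \mu& &1&2&3&4\\ \hline
 tt'&\gamma&0120\,(2)&1110\,(2)&1222\,(4)&2342\,(6)\\
    &\beta &0110\,(1)&1120\,(2)&1111\,(2)&1221\,(3)\\ \hline
 tt'^2&\gamma&0110\,(1)&0122\,(2)&1121\,(2)&1232\,(3)\\
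    &\beta &0120\,(1)&0111\,(1)&1122\,(2)&1242\,(3)
\end{array}
\]
Let $q^\kappa\mu^m$ generate the monomials congruent to $1$. The entry $a\,(h)$
gives the wall $(a,\kappa h/m)$ provided that $m\mid h$ and
$\kappa h/m\in\nu_a\Z$. In both halves of the table we have
$\gamma_i\to\beta_i$, $\gamma_1\to\beta_2$ and $\gamma_2\to\beta_3$. Going
through $m=1,2,3$ and the parity of $\kappa$, we find that one of the following
occurs:
\begin{itemize}
\item there is at most one zero wall;
\item all eight walls are present;
\item the walls present are $\gamma_2,\gamma_3,\beta_3$;
\item the walls present are $\gamma_1,\dots,\gamma_4,\beta_2,\beta_3$.
\end{itemize}
Condition (M) holds in the first three cases. The last one occurs for the
generators $q^\kappa(tt')^2$ with even $\kappa$ and $q^\kappa tt'^2$ with odd
$\kappa$. These are the two exceptional families.

\smallskip
\textbf{The exceptional primes.} Regard each wall as the function $(a,y)-j$,
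which is positive where the wall has been passed. The roots of $\beta_2,\beta_3$
are orthogonal, so $W_p=\{1,s,s',ss'\}$ for the corresponding reflections
$s,s'$. Put $(A,\beta,\beta')=(a_1,\beta_2,2\beta_3)$ in the first family and
$(a_4,\beta_2,\beta_3)$ in the second. Then
\[
 \gamma_1=-sA=\beta-A,\quad \gamma_3=-s'A=\beta'-A,\quad
 \gamma_4=-ss'A=\beta+\beta'-A .
\]
Moreover $\gamma_2=-sa_3=-s'a_4$ in the first family and $\gamma_2=-sa_2=-s'a_1$
in the second. Consequently $s\langle C_c\rangle$ is not dominant if $c$ has
passed $\gamma_1$ or $\gamma_2$. The same holds for $s'$ with $\gamma_3$ or
$\gamma_2$, and for $ss'$ with $\gamma_4$.

We only need to consider a class containing some $c$ with $\delta(c)<0$. Such
$c$ has passed a zero wall, and hence at least one of $\beta,\beta'$. If it has
passed both, then it has passed at least three zero walls. These include
$\gamma_4$, which exceeds $\gamma_1$ and $\gamma_3$ on $C_c$. So the class is
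$\{c\}$.

Otherwise we may assume, by symmetry, that $\beta>0>\beta'$ on $C_c$. Then the
zero walls passed by $c$ are exactly $\gamma_1,\gamma_4$, and $\delta(c)=-1$.
The class is $\{c\}$ or $\{c,b\}$, where $C_b=s'\langle C_c\rangle$. In the
latter case $b$ has passed $\beta,\beta',\gamma_1,\gamma_4$, but neither
$\gamma_2$ nor $\gamma_3$. So $\delta(b)=0$ and $N_\cK=1$. We have
$\vep(F_c)\in p\cO$ by \eqref{F}, and it remains to show that
$\vep(F_b)\in p\cO$.

Along the gallery from $C$ to $C_b$ we have $\gamma_3<0<A$. Since
$\gamma_1=\beta-A$ and $\gamma_4=\beta+\gamma_3$, both these walls are crossed
after $\beta$. Since $\gamma_4-\gamma_1=\beta'$, the wall $\beta'$ is not
crossed between them. So at some stage the computation of \eqref{epsF} produces
a multiple of
\[
 g=(1-t_AX_{\gamma_1})(1-t_AX_{\gamma_4})\in\fm^2 .
\]
Let $\partial=\partial_{\beta_2}$. The elements $g$ and $\partial g$ lie in
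$\fm$ and are $s'$-invariant, and $\partial^2g=-\partial g$. Hence the ideal
they generate is stable under all the $\Theta_\gamma$. Therefore
$\vep(F_b)\in p\cO$.
\end{proof}

\section{Denominators}

Recall that $\delta(b)$ is the order of the pole of the product \eqref{Delta},
and that $m$, $r$, $\varrho$ were defined for pure primes in Section~3.

\begin{maintheorem}\label{main}
Let $p$ be a critical prime and $b\in B$.

a) For every root system,
\[
 \max(\delta(b),0)\ \le\ \ord e_b\ \le\
 \delta(b)-\min\{\delta(c):\ c\sim b,\ c\le b\}.
\]

b) Let $R$ be of type $A$, $B$, $C$, $F$ or $G$. Alternatively, let $R$ be of
type $D$ or $E$, with $m=1$ or $r\le1$. Then the upper bound is attained, and
\begin{equation}\label{exact}
 \ord e_b=\delta(b)-\min\{\delta(c):\ c\sim b\}.
\end{equation}
Explicitly, $\ord e_b$ equals
\begin{itemize}
\item $\delta(b)$, if $p$ is pure and $m=1$;
\item $\delta(b)+\lfloor n/m\rfloor-\varrho(b)$, if $p$ is pure, $m\ge2$ and
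$R_p=A_{n-1}$, where $\varrho(b)$ is the maximal number of disjoint wheels;
\item $\max(\delta(b),0)$, if $p$ is mixed and is not one of the exceptional
primes of $F_4$.
\end{itemize}

c) For $R$ of type $D$ or $E$ and $m\ge2$,
\[
 r-\varrho(b)\ \le\ \ord e_b-\delta(b)\ \le\ r .
\]
Thus the denominator of $e_b/e_b(t^{-\rho})$ divides a finite part of the
product $\prod_i\prod_{j\ge1}(1-q^jt^{d_i})$, whatever $b$ is.
\end{maintheorem}

\begin{proof}
Part a) is Corollary~\ref{bounds}. Under the assumptions of b) all classes are
flat: see the beginning of Section~3 for $m=1$, Corollary~\ref{pure}, and
Propositions~\ref{wheels} and~\ref{mixed}. So \eqref{exact} follows from
\eqref{flat}. The right side of \eqref{exact} is not smaller than the upper
bound in a), which is therefore attained. The explicit values were obtained in
the same places.

The inequalities in c) are in Corollary~\ref{pure}. For the last claim, note
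that a prime with data $(\kappa,m)$ divides $\prod_j(1-q^jt^{d_i})$ once if
$m\mid d_i$. If the prime is not critical, then $N(b)=-\delta(b)$, and the bound
$-\delta(b)\le r$ still holds, because the proof of \eqref{D} does not use the
existence of a polar wall.
\end{proof}

One exact statement holds for all root systems and all primes.

\begin{corollary}
The least common denominator of the polynomials $\he_c$, $c\le b$, is the least
common multiple of the numerators of the reduced fractions $\Delta_c$, $c\le b$.
\end{corollary}

\begin{proof}
At a critical prime, Corollary~\ref{bounds} gives
$\max_{c\le b}N(c)=\max_{c\le b}(-\delta(c))$. At any other prime $e_c$ is
regular and monic, so that $N(c)=-\delta(c)$.
\end{proof}

\textbf{Symmetric polynomials.} For $i>0$ the $T_i$ are the Demazure--Lusztig
operators. Let $t_w$ and $T_w$ be the products of the $t_i$ and of the $T_i$
along a reduced word for $w\in W$. For dominant $\lambda$ the monic symmetric
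Macdonald polynomial is $P_\lambda=\sum t_w^{1/2}T_we_\lambda$, where $w$ runs
over the shortest representatives of $W/W_\lambda$ \cite[Section~4]{C1}. So its
poles are critical too.

\begin{corollary}\label{sym}
Under the assumptions of part b),
\[
 \ord P_\lambda=\delta(\lambda)+\min_{b\in W(\lambda)}N(b).
\]
\end{corollary}

\begin{proof}
Nonzero polynomials in the $t_a$ are units of $\cO$. So the symmetrizer
$\mathcal S=(\sum_Wt_w)^{-1}\sum_Wt_w^{1/2}T_w$ preserves $M$. By \eqref{T} we
have $\vep\mathcal S=\vep$, and $\hat P=\mathcal S\he_b$ is the same for all
$b\in W(\lambda)$. Hence $\vep(\hat P)=1$ and $\ord\hat P\le\min N(b)$.

Conversely, let $p^s\hat P\in M$. This element lies in the sum of the $M_\cK$
over the classes that meet $W(\lambda)$, and these classes are flat. Applying
$\vep$, we get $s\ge\min N(b)$. Finally, $P_\lambda=\mathcal SP_\lambda$ is a
unit multiple of $\Delta_\lambda\hat P$.
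\end{proof}

\textbf{The case of $GL_n$.} Our convention is that $e_{(1,0)}=x_1$ and
$e_{(0,1)}=x_2+\frac{1-t}{1-qt}x_1$. For $b\in\Z^n$ one can take for $y_b$ the
decreasing rearrangement of the numbers $-b_i-i\epsilon$, with small
$\epsilon>0$. The critical primes are
\[
 p_{\kappa,m}=\Phi_g(q^{\kappa/g}t^{m/g}),\qquad \kappa\ge1,\quad 1\le m<n,
\]
where $g=\gcd(\kappa,m)$ and $\Phi_g$ is the cyclotomic polynomial. For
$\eta=\kappa/m$ and $y_1\ge\dots\ge y_n$, put
\[
\begin{aligned}
 \delta_{\kappa,m}(y)={}&\#\{i<j:\ m\mid j-i,\ \ y_i-y_j>\eta(j-i)\}\\
 &-\#\{i<j:\ m\mid j-i+1,\ \ y_i-y_j>\eta(j-i+1)\}.
\end{aligned}
\]
Let $\varrho_{\kappa,m}(y)$ be the maximal number of disjoint oriented
$m$-cycles in the graph on $\{1,\dots,n\}$ with the arrows
\[
 i\to j\quad\text{for}\quad m\mid j-i-1,\quad y_i-y_j\ge\eta(j-i-1).
\]

\begin{corollary}
The least common denominators of $e_b$ and of $P_\lambda(x_1,\dots,x_n)$ are
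given by the product
\[
 \prod_{\kappa,m}p_{\kappa,m}^{\ \delta_{\kappa,m}(y)+\lfloor n/m\rfloor
 -\varrho_{\kappa,m}(y)},
\]
with $y=y_b$ and $y=\lambda$ respectively.
\end{corollary}

\begin{proof}
For $m=1$ every vertex carries a loop, so $\varrho_{\kappa,1}=n$. Thus the claim
for $e_b$ is the Main Theorem.

The alcoves $C_b$, $b\in W(\lambda)$, are the dominant alcoves with the vertex
$\lambda^*=-w_0(\lambda)$. The alcove $C_\lambda$ has passed exactly the walls
with $(a,\lambda^*)>j$, so $\delta(\lambda)=\delta_{\kappa,m}(\lambda^*)$. Every
arrow of any of these alcoves is an arrow of $\lambda^*$. Now multiply the
numbers $\phi_i=\lambda_i^*+\eta i$ by $1-\epsilon$. The resulting point is
strictly dominant and close to $\lambda^*$, and all the arrows of $\lambda^*$
hold there with strict inequalities. So one of the alcoves has all these arrows,
and the maximal number of disjoint wheels over $W(\lambda)$ is
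$\varrho_{\kappa,m}(\lambda^*)$. Both $\delta_{\kappa,m}$ and
$\varrho_{\kappa,m}$ take the same values at $\lambda$ and at $\lambda^*$. It
remains to apply Corollary~\ref{sym}.
\end{proof}

For example, the denominator of $e_{(0,1,3)}$ given by Theorem~\ref{known}d) is
a product of six binomials. The corollary reduces it to
$(1-qt)(1-q^2t)(1-q^3t^2)$, which agrees with the value recorded in \cite{CGL}.

Poles need not be visible in the principal value. For $\lambda=(4,2,1,0)$ and
$p=1-qt^2$ we have $\delta=0$ and $\varrho=1$. So $P_\lambda$ has a simple pole,
although $P_\lambda(t^\rho)$ has none. One sees this pole in the coefficient of
$x_1^4$, which is $P_{(2,1)}(x_2,x_3,x_4)$.

\smallskip
\textbf{The case of $D_4$.} The assumptions in part b) cannot be dropped. Take
$R=D_4$ with central root $a_2$, and $p=1-qt^2$, so that $m=2$ and $r=4$. The
polar walls are $(a_i+a_2,1)$ for $i=1,3,4$, and $(a_1+a_2+a_3+a_4,2)$. They are
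pairwise orthogonal. Let $\sigma$ be the product of the reflections in all of
them except $(a_4+a_2,1)$. It takes the point of $C$ where all the simple roots
equal a small $\epsilon$ to the dominant point where they equal
\[
 2-3\epsilon,\quad \epsilon,\quad 2-3\epsilon,\quad \epsilon .
\]
So $\sigma=\pi_c$ for some $c\sim0$. This weight has passed three polar walls
and four zero walls, namely $(a_1,1)$, $(a_3,1)$, $(a_1+a_2+a_3,2)$ and
$(\theta,3)$. Thus $\delta(c)=-1$.

Formula \eqref{exact} would now give a pole to $e_0=1$, so it fails. The formula
$N=r-\varrho$ of type $A$ fails too: we have $N(c)\ge1$, while
$\varrho(c)=\varrho(0)=4$ because $V_{y_0}\supset S$.

This example does not contradict equality in the upper bound of part a). We do
not know whether that equality holds in types $D,E$ when $m\ge2$ divides two or
more degrees. This is the only case in which the denominator of $e_b$ is left
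undetermined.

\end{document}
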